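# A short proof of the Kenyon–Solomyak theorem on expansions of self-affine tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Solomyak proved that the eigenvalues of a diagonalizable expansion of a self-affine tiling are algebraic integers satisfying a Perron-type condition. We give a short, self-contained proof. Its analytic input is the continuity of translation in $L^1$, together with basic properties of weak derivatives. A final section extends the argument to non-diagonalizable expansions.

## 1. Introduction

A *tiling* $\mathcal T$ of $\mathbb R^n$ is a covering by nonempty compact sets, called *tiles*, which are the closures of their interiors and have disjoint interiors. Each tile has one of finitely many *types*, and tiles of the same type are translates of each other. In particular, a bounded set meets only finitely many tiles.

Translations are understood to preserve types: for a tile $T$, the statement $T+v\in\mathcal T$ means that $T+v$ is a tile of the same type as $T$. A *patch* is a finite nonempty set of tiles. A *return vector* of a patch $P$ is a vector $v$ with $P+v\subset\mathcal T$.

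Let $\phi$ be an expanding linear map of $\mathbb R^n$, meaning that all its eigenvalues have modulus greater than $1$. As in [KS], the tiling is *self-affine with expansion $\phi$* if it has the following properties.

- **Finite local complexity.** Up to translation, there are only finitely many patches of diameter below any given bound.
- **Repetitivity.** The return vectors of each patch are relatively dense, that is, they meet every ball of some fixed radius.
- **Subdivision.** For each tile $T$, the set $\phi T$ is the union of a patch $\omega(T)$, and $\omega(T+v)=\omega(T)+\phi v$ whenever $T+v\in\mathcal T$.

Write $m(\mu)\ge0$ for the multiplicity of $\mu\in\mathbb C$ as an eigenvalue of $\phi$.

**Theorem A** (Kenyon–Solomyak [KS, Theorem 3.1]). *Let $\phi$ be the expansion of a self-affine tiling of $\mathbb R^n$, and suppose that $\phi$ is diagonalizable over $\mathbb C$.*

*(i) Every eigenvalue of $\phi$ is an algebraic integer.*

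*(ii) If $\lambda$ is an eigenvalue of $\phi$ and $\gamma$ is an algebraic conjugate of $\lambda$ with $|\gamma|\ge|\lambda|$, then $m(\gamma)\ge m(\lambda)$.*

### Previous work

The one-dimensional case goes back to Lind [Li], and the case of planar similarities to Thurston [Th]. Theorem A was stated in Kenyon's thesis [Ke] and proved in [KS]. Kwapisz [Kw] then established a Perron property for all expansions, diagonalizable or not. His 48-page paper lifts the substitution to a higher-dimensional space and takes ergodic averages of a cocycle over the tiling space. These are the two complete proofs of Theorem A that we know. See [So, BY] for surveys.

### What is new

The contribution of this paper is the proof. We keep two ideas from the earlier work:

- Following [Th, Ke, KS], we rescale the "address map" of the tiling to obtain a function $f$ with $f\circ\phi=\gamma f$. Section 2 is a condensed version of this known construction.
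- Following [KS], we look for an invariant subspace $E$ along which $f$ is affine and which is spanned by return vectors.

The two hard steps of [KS] are replaced.

1. **The case $|\gamma|=|\lambda|$.** The argument of [KS, Lemma 3.7] uses Rademacher's theorem, Egorov's theorem and a density theorem for an anisotropic differentiation basis. We instead estimate one average in two ways (Lemma 2).
2. **The subspace $E$.** In [KS], $E$ is built from small projections of return vectors, and $f$ is then shown to be affine along $E$ using primitivity, lattice approximation and Jensen's functional equation [KS, Lemma 3.8]. We reverse the order and define $E$ as the space of *all* directions in which $f$ has constant derivative. By this maximality, a return vector close to $E$ must lie in $E$ (Lemma 4).

Control points, the Hölder estimate and the specially adapted generators of [KS] are also unnecessary. Sections 2–5 contain the whole proof of Theorem A and quote no result about tilings.

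Section 6, which is not needed for Theorem A, removes diagonalizability.

**Theorem B.** *Let $\phi$ be the expansion of any self-affine tiling of $\mathbb R^n$. Its eigenvalues are algebraic integers. If $\lambda$ is an eigenvalue and $\gamma$ is a conjugate of $\lambda$ with $|\gamma|\ge|\lambda|$, then, for each $s\ge1$, the map $\phi$ has at least as many Jordan blocks of size exactly $s$ at $\gamma$ as at $\lambda$.*

Priority for the non-diagonalizable case belongs to [Kw]. Here too we claim only the short proof.

### Conventions

Norms are Euclidean, $B$ is the open unit ball of $\mathbb R^n$, and $C$ denotes constants that may change from line to line. If a linear map acts on a complex vector space $X$, then $X_\mu$ denotes its generalized eigenspace for $\mu$.

Derivatives are taken in the sense of distributions, and $\partial_u=\sum_i u_i\,\partial/\partial x_i$ for $u\in\mathbb C^n$. We use these textbook facts.

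- If $f$ is continuous, $0\ne y_j\to0$ and $y_j/|y_j|\to e$, then $(f(\cdot+y_j)-f)/|y_j|\to\partial_ef$ as distributions. (Move the difference quotient onto the test function.)
- A distributional limit of uniformly bounded functions lies in $L^\infty$, and a limit of constants is constant.
- If $g\in L^\infty$, then $\int_B|g(x+h)-g(x)|\,dx\to0$ as $h\to0$.

## 2. The address map and its scaling limit

Fix one reference tile of each type. For a tile $T$, let $p(T)$ be the vector that translates the reference tile of its type onto $T$. Thus $p(T+v)=p(T)+v$ whenever $T+v\in\mathcal T$. Let $J$ be the additive group generated by all the $p(T)$. It contains all return vectors, so it spans $\mathbb R^n$.

If $S\in\omega(T)$, then $S=S_0+\phi p(T)$, where $S_0$ belongs to the subdivision of a reference tile. So $p(S)-\phi p(T)=p(S_0)$. Hence $\phi J\subset J$, and

$$\{p(S)-\phi p(T):\ T\in\mathcal T,\ S\in\omega(T)\}\ \text{ is finite.}\tag{1}$$

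By finite local complexity, the differences $p(T)-p(T')$ with $\operatorname{dist}(T,T')\le1$ form a finite set $\Psi$. Given any tiles $T,T'$ and points $x\in T$, $x'\in T'$, walk from $x$ to $x'$ in steps of length at most $1$. This writes $p(T)-p(T')$ as a sum of at most $1+|x-x'|$ elements of $\Psi$. Taking $T'$ to be a reference tile shows that $\Psi$ generates $J$. So there is a group isomorphism $a:J\to\mathbb Z^N$, the *address map*, and (compare [La])

$$|a(p(T))-a(p(T'))|\le C(1+|x-x'|)\qquad(x\in T,\ x'\in T').\tag{2}$$

Define an integer matrix $M$ and a linear map $V:\mathbb C^N\to\mathbb C^n$ by

$$Ma(v)=a(\phi v),\qquad Va(v)=v\qquad(v\in J).$$

Then $V$ is onto and $VM=\phi V$. Every eigenvalue of $\phi$ is therefore an eigenvalue of $M$. **This proves (i)**, whether or not $\phi$ is diagonalizable.

From now until Section 6, assume that $\phi$ is diagonalizable. Let $q\in\mathbb Z[t]$ be the product of the distinct minimal polynomials of its eigenvalues. Then $q(\phi)=0$, so $q(M)=0$. Since $q$ has simple roots, $M$ is diagonalizable.

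Fix $\lambda$ and $\gamma$ as in (ii), and note that $|\gamma|>1$. Let $\pi$ be the projection of $\mathbb C^N$ onto the $\gamma$-eigenspace of $M$ along the other eigenspaces. Put $\ell=\pi\circ a$. This is an additive map on $J$ with $\ell(\phi v)=\gamma\ell(v)$.

**Lemma 1.** *There is a continuous function $f:\mathbb R^n\to\mathbb C^N$ such that*

*(a) $f(\phi x)=\gamma f(x)$;*

*(b) $f(x+v)=f(x)+\ell(v)$ whenever $x\in T\in\mathcal T$ and $T+v\in\mathcal T$;*

*(c) $|f(x)-f(y)|\le C|\gamma|^{-k}\bigl(1+|\phi^k(x-y)|\bigr)$ for all $x,y$ and all $k\ge0$.*

*Proof.* Given $x$ and a tile $T_0\ni x$, choose tiles $T_k\ni\phi^kx$ with $T_{k+1}\in\omega(T_k)$. Set

$$f(x)=\lim_{k\to\infty}\gamma^{-k}\ell(p(T_k)).$$

Consecutive terms differ by $\gamma^{-k-1}\ell\bigl(p(T_{k+1})-\phi p(T_k)\bigr)$. By (1), the limit exists and

$$|f(x)-\ell(p(T_0))|\le C.\tag{3}$$

By (2), any other tiles containing the points $\phi^kx$ give the same limit. Using the tiles $T_{k+1}$ for the point $\phi x$ gives (a). Taking $T_0=T$ and using the tiles $T_k+\phi^kv$ for the point $x+v$ gives (b).

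The case $k=0$ of (c) follows from (2) and (3), and the general case then follows from (a). Finally, (c) gives $\limsup_{y\to x}|f(x)-f(y)|\le C|\gamma|^{-k}$ for every $k$, so $f$ is continuous. ∎

Differentiating (a) gives

$$(\partial_{\phi u}f)\circ\phi=\gamma\,\partial_uf\qquad(u\in\mathbb C^n).\tag{4}$$

## 3. An averaging lemma

Call $g\in L^\infty(\mathbb R^n,\mathbb C^N)$ *repetitive* if, for every open ball $D$, the vectors $v$ such that $g(\cdot+v)=g$ almost everywhere on $D$ are relatively dense.

**Lemma 2.** *Let $g\in L^\infty$ be repetitive. Suppose that $g=\theta\,g\circ\phi+c$, where $c$ is a constant and $\theta\in\mathbb C$ satisfies $|\theta|\le1$. Then $g$ is constant almost everywhere.*

*Proof.* Put $G_h(x)=|g(x+h)-g(x)|$. It suffices to show that $G_h=0$ almost everywhere for each $h\in\mathbb R^n$. For all $h$ and $k\ge0$ we have, almost everywhere,

$$G_h(x)=|\theta|^k\,G_{\phi^kh}(\phi^kx).$$

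If $|\theta|<1$, we are done because $g$ is bounded. If $|\theta|=1$, then $G_h(\phi^kx)=G_{\phi^{-k}h}(x)$. Since $\phi^{-k}h\to0$, continuity of translation gives

$$\frac1{\operatorname{vol}(\phi^kB)}\int_{\phi^kB}G_h=\frac1{\operatorname{vol}B}\int_BG_{\phi^{-k}h}\longrightarrow0.\tag{5}$$

Now let $D$ be any ball and put $\delta=\int_DG_h$. Apply repetitivity to a ball containing $D\cup(D+h)$. It gives $s>0$ such that every cube of side $s$ contains a translate of $D$ on which $G_h$ has integral $\delta$.

For large $k$, the ellipsoid $\frac12\phi^kB$ contains $[-s,s]^n$. So the cubes of the grid $s\mathbb Z^n$ that meet $\frac12\phi^kB$ lie in $\phi^kB$. There are at least $(2s)^{-n}\operatorname{vol}(\phi^kB)$ of them. The left side of (5) is therefore at least $(2s)^{-n}\delta$, which forces $\delta=0$. ∎

**Corollary 3.** *If $u\in\mathbb C^n$ satisfies $\phi u=\mu u$ with $|\mu|\le|\gamma|$, then $\partial_uf$ is constant.*

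*Proof.* Let $w$ be the real or imaginary part of $u$. Then $|\phi^kw|\le|\gamma|^k|u|$. Letting $k\to\infty$ in Lemma 1(c) gives

$$|f(x+tw)-f(x)|\le C|t|\,|u|\qquad(x\in\mathbb R^n,\ t\in\mathbb R).$$

Hence $g=\partial_uf$ lies in $L^\infty$. It is repetitive by Lemma 1(b), applied to the return vectors of the patch of tiles meeting a given ball. By (4), $g=(\mu/\gamma)\,g\circ\phi$. Now apply Lemma 2. ∎

## 4. The directions in which $f$ is affine

Define the linear subspace

$$E=\{u\in\mathbb R^n:\ \partial_uf\text{ is constant on some neighborhood of }0\}.$$

By (4), $\phi E\subset E$, and so $\phi E=E$. One neighborhood $O$ of $0$ works for a basis of $E$, hence for all $u\in E$. By (4) again, $\phi^kO$ also works for all $u\in E$. These sets eventually contain any given ball. So for $u\in E$, the derivative $\partial_uf$ equals a constant $Lu$ on all of $\mathbb R^n$. The map $L:E\to\mathbb C^N$ is real-linear, satisfies $L\phi=\gamma L$, and

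$$f(x+u)=f(x)+Lu\qquad(x\in\mathbb R^n,\ u\in E).\tag{6}$$

Consider the group

$$\Gamma=\{v\in J\cap E:\ \ell(v)=Lv\}.$$

It satisfies $\phi\Gamma\subset\Gamma$. Let $R\subset J$ be the set of return vectors of the patch of tiles meeting $B$.

**Lemma 4.** *There is $\varepsilon>0$ such that, if $v,v'\in R$ and $\operatorname{dist}(v'-v,E)<\varepsilon$, then $v'-v\in\Gamma$. Consequently, $\Gamma$ spans $E$ over $\mathbb R$.*

*Proof.* Write $v'-v=u+y$ with $u\in E$ and $y\perp E$, and suppose that $|y|<\frac12$. For $|x|<\frac12$, Lemma 1(b) and (6) give

$$f(x)+\ell(v')=f(x+v')=f(x+y+v)+Lu=f(x+y)+\ell(v)+Lu.$$

If $y=0$, this says that $v'-v\in\Gamma$. In every case, it says that $f(\cdot+y)-f$ is constant on $\frac12B$.

If no $\varepsilon$ worked, we would obtain such vectors $y_j\ne0$ with $y_j\to0$. Pass to a subsequence along which $y_j/|y_j|$ converges to a unit vector $e\perp E$. Then

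$$\partial_ef=\lim_j\frac{f(\cdot+y_j)-f}{|y_j|}$$

is constant on $\frac12B$. So $e\in E$, a contradiction. This proves the first assertion.

Choose $r$ such that every point of $\mathbb R^n$ is within distance $r$ of a point of $R$. A closed ball of radius $r$ in $E^\perp$ is covered by some finite number $K$ of sets of diameter less than $\varepsilon$. By the first assertion, for every $x\in\mathbb R^n$,

$$\text{the points of }R\text{ within distance }r\text{ of }x+E\text{ lie in at most }K\text{ cosets of }\Gamma.\tag{7}$$

Taking $x=0$, we see that all of $E$ lies within a bounded distance of $\Gamma$. So $\Gamma$ lies in no proper subspace of $E$. ∎

## 5. Proof of Theorem A(ii)

Let $Q\subset\mathbb C^N$ be the complex span of $a(\Gamma)$. A $\mathbb Z$-basis of $a(\Gamma)\subset\mathbb Z^N$ is a basis of $Q$, and in this basis $M$ acts on $Q$ by an integer matrix. Conjugate numbers have equal multiplicities as roots of its characteristic polynomial. Hence $\dim Q_\lambda=\dim Q_\gamma$.

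Extend $L$ complex-linearly to $E_{\mathbb C}=E+iE$. Lemma 4 and the definition of $\Gamma$ give

$$VQ=E_{\mathbb C},\qquad LV=\pi\ \text{ on }Q.\tag{8}$$

If $\phi u=\lambda u$, then Corollary 3, applied to $u$ and $\bar u$, shows that the real and imaginary parts of $u$ lie in $E$. So $(\mathbb C^n)_\lambda\subset E_{\mathbb C}$. Since $VM=\phi V$, the first identity in (8) shows that $V$ maps $Q_\lambda$ onto $(\mathbb C^n)_\lambda$.

Since $\pi$ is the identity on $Q_\gamma$, the second identity in (8) shows that $V$ maps $Q_\gamma$ injectively into $(\mathbb C^n)_\gamma$. Therefore

$$m(\lambda)\le\dim Q_\lambda=\dim Q_\gamma\le m(\gamma).$$

This completes the proof of Theorem A. ∎

## 6. Non-diagonalizable expansions

We now prove Theorem B. Integrality of the eigenvalues was shown in Section 2.

Let $\pi$ be the projection onto the generalized eigenspace $U=(\mathbb C^N)_\gamma$ of $M$ along the other generalized eigenspaces, and put $\ell=\pi\circ a$. In Lemma 1, in (4) and in Section 4, replace multiplication by $\gamma$ with $M|_U$, and replace $|\gamma|^{-k}$ with $\|(M|_U)^{-k}\|$. These norms are summable, so the proofs are unchanged. We obtain $f:\mathbb R^n\to U$ with $f\circ\phi=Mf$, together with $E,L,\Gamma,Q$ satisfying (3) and (6)–(8).

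### Step 1. The inclusion $(\mathbb C^n)_\lambda\subset E_{\mathbb C}$ still holds

It suffices to show that $\partial_uf$ is constant for $u\in(\mathbb C^n)_\mu$, where $\mu\in\{\lambda,\bar\lambda\}$. By induction on the least $i$ with $(\phi-\mu)^iu=0$, we may assume that $\partial_{(\phi-\mu)u}f$ is constant.

Put $f_j=(M-\gamma)^jf$, which vanishes for large $j$. By descending induction on $j$, it suffices to show that $g=\partial_uf_j$ is constant when $\partial_uf_{j+1}$ is constant. Differentiating $f_j\circ\phi=\gamma f_j+f_{j+1}$ along $u$ gives

$$g=\theta\,g\circ\phi+c,\qquad\theta=\mu/\gamma,$$

with $c$ constant.

We check that $g\in L^\infty$. Take a test function $\rho$ of integral $1$, and put $\rho_k=|\det\phi|^k\,\rho\circ\phi^k$. The function $g*\rho=f_j*\partial_u\rho$ is bounded, by Lemma 1(c) with $k=0$ and the identity $\int\partial_u\rho=0$. Iterating the equation for $g$ and convolving gives

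$$g*\rho_k=\theta^k\,(g*\rho)\circ\phi^k+c_k$$

with constants $c_k$. The left side tends to $g$ as a distribution, and the first term on the right is uniformly bounded. Testing against $\rho$ shows that the $c_k$ are bounded. Hence $g\in L^\infty$.

By Lemma 1(b), $g$ is repetitive. By Lemma 2, it is constant.

### Step 2. An equivariant right inverse of $V$

The idea of averaging the address map comes from [Kw]; see also [LP]. We average with an invariant mean.

Solvable groups are amenable [vN]. That is, if a solvable group acts on a nonempty set, then the bounded functions on that set carry an invariant positive linear functional $\mathfrak m$ with $\mathfrak m(1)=1$. Apply this to the solvable group of maps $x\mapsto\phi^kx+h$ of $\mathbb R^n$, where $k\in\mathbb Z$ and $h\in\mathbb R^n$.

For a vector-valued function $F$ with $|F(x)-F(y)|\le C(1+|x-y|)$, define its *slope* by

$$F^\sharp(u)=\mathfrak m\bigl(F(\cdot+u)-F\bigr).$$

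By translation invariance, $F^\sharp$ is additive, and it vanishes when $F$ is bounded. Being additive and bounded on $B$, it is real-linear. Taking slopes commutes with linear maps of the target, and invariance under $\phi$ gives $(F\circ\phi)^\sharp=F^\sharp\phi$.

For each $x$, choose a tile $T\ni x$ and put $\alpha(x)=a(p(T))$. By (2), the slope $A=\alpha^\sharp$ is defined. Extend it complex-linearly to $\mathbb C^n$. The three functions

$$V\alpha(x)-x,\qquad\alpha(\phi x)-M\alpha(x),\qquad\pi\alpha(x)-f(x)$$

are bounded: the first because the reference tiles are bounded, the second by (1) and (2), and the third by (3). Taking slopes and using (6), we get

$$VA=I,\qquad A\phi=MA,\qquad\pi A=L\ \text{ on }E_{\mathbb C}.\tag{9}$$

We claim that $AE\subset Q$. For each $x$, choose $v(x)\in R$ with $|v(x)-x|\le r$. Fix a tile $T_*\ni0$. Applying (2) to the chosen tile containing $x$ and to $T_*+v(x)$ shows that $\alpha(x)-a(v(x))$ is bounded. So the function

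$$\beta(x)=a(v(x))\bmod Q,$$

with values in $\mathbb C^N/Q$, has slope $A\bmod Q$. It changes by at most a constant $C_1$ over any step of length at most $1$.

By (7), $\beta$ takes at most $K$ values on $x+E$. For $u\in E$, walk along the segment from $x$ to $x+u$ in such steps, and delete the loops from the resulting sequence of values of $\beta$. This gives $|\beta(x+u)-\beta(x)|\le KC_1$ for all $x$ and all $u\in E$. The linear map $\beta^\sharp$ is thus bounded on $E$, so it vanishes there. This proves the claim.

### Step 3. Comparing Jordan blocks

Put $W=A\mathbb C^n$. By (9), the decomposition $\mathbb C^N=W\oplus\ker V$ is $M$-invariant, and $M|_W$ is similar to $\phi$. Steps 1 and 2 give $W_\lambda\subset Q_\lambda$. For $z\in Q_\gamma$, (8) and (9) give

$$z=\pi z=LVz=\pi AVz\in\pi W=W_\gamma,$$

so $Q_\gamma\subset W_\gamma$.

Choose a field automorphism $\sigma$ of $\mathbb C$ with $\sigma(\lambda)=\gamma$, and let it act on $\mathbb C^N$ coordinatewise. It commutes with the integer matrix $M$. It also preserves $Q$, which is spanned by integer vectors. Hence

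$$\sigma W_\lambda\subset\sigma Q_\lambda=Q_\gamma\subset W_\gamma.$$

The subspace $Y=\ker V\oplus\bigoplus_{\mu\ne\lambda}W_\mu$ is an $M$-invariant complement of $W_\lambda$ in $\mathbb C^N$. Thus $\mathbb C^N=\sigma W_\lambda\oplus\sigma Y$, and we obtain the $M$-invariant decomposition

$$W_\gamma=\sigma W_\lambda\oplus(W_\gamma\cap\sigma Y).$$

Finally, $\sigma$ carries a Jordan basis of $W_\lambda$ to a Jordan basis of $\sigma W_\lambda$ with the same block sizes. So each block size occurs at $\gamma$ at least as often as at $\lambda$. This proves Theorem B. ∎

For example, as conjectured in [KS], the matrix

$$\begin{pmatrix}3+\sqrt2&1&0\\0&3+\sqrt2&0\\0&0&3-\sqrt2\end{pmatrix}$$

is not the expansion of a self-affine tiling: it has a block of size $1$ at $3-\sqrt2$ and none at $3+\sqrt2$.
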